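\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\nd}{\mathrm{nd}}
\newcommand{\Fnd}{\mathrm{Fnd}}
\newcommand{\Mnd}{\mathrm{Mnd}}
\newcommand{\Db}{\overline{\Delta}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\pitchfork}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sB}{\mathsf{B}}

\begin{document}
\title{Ample polarizations and non-degeneracy of Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

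\begin{abstract}
For every Enriques surface in characteristic different from $2$ and every numerical type of polarization, we decide whether the surface carries an ample class of that type. The answer is a list of $23$ obstructions, each a pair of root systems, and the proof uses no computer. The non-degeneracy invariant, which Moschetti, Rota and Schaffler computed for the generic members of $155$ families, corresponds to the polarizations whose orthogonal root system is $A_n$. We also strengthen their specialization theorem. In a family of Enriques surfaces over any irreducible Noetherian scheme, the nef cone is constant on a dense Zariski open set, and the non-degeneracy invariant is lower semicontinuous.
\end{abstract}

\maketitle

\section{Introduction}

The numerical lattice $S_Y$ of an Enriques surface $Y$ is always the even unimodular lattice $L_{10}$ of signature $(1,9)$. Call the $O(L_{10})$-orbit of a vector $h$ with $h^2>0$ a \emph{numerical type}. Every Enriques surface has a nef class of every numerical type, but on a special surface all nef classes of a given type may contract curves. For the Fano polarizations, of degree $10$, this failure is measured by the \emph{non-degeneracy invariant} $\nd(Y)$ of Cossec and Dolgachev \cite{CD89}: the largest number of half-fibers on $Y$ with pairwise intersection $1$.

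Martin, Mezzedimi and Veniani proved that $\nd(Y)\geq4$ in characteristic $p\neq2$ \cite{MMV26}. Over $\mathbb C$, Moschetti, Rota and Schaffler showed that $\nd$ of a member of a family is at most $\nd$ of a very general member \cite[Theorem~1.1]{MRS25}. By a computer analysis of Fano and Mukai polarizations, they also completed the determination of $\nd$ for the $155$ families of $(\tau,\overline\tau)$-generic surfaces of Brandhorst and Shimada \cite{BS22}; see \cite[Theorem~1.4]{MRS25}. Here we treat all numerical types on all Enriques surfaces with $p\ne 2$.

\subsection{Main results}
Let $V=L_{10}/2L_{10}$. We compare two root systems in $V$, both defined up to isometry. The first, $K_h$, is the reduction of the set of $(-2)$-vectors orthogonal to $h$. The second is Nikulin's root invariant $\Db(Y)$, which is generated by the classes of the smooth rational curves on $Y$. For $p\neq2$ the components of both have type $A_n$, $D_n$, $E_n$, $A_7'$ or $D_8'$. The last two symbols denote the reductions of the imprimitive sublattices $A_7\subset E_7$ and $D_8\subset E_8$ of $L_{10}$. By $D_4+A_3$ we mean the system of this type whose span has dimension $7$.

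\begin{theorem}[see Theorem~\ref{thm:comb}]\label{thm:main}
Let $Y$ be an Enriques surface over an algebraically closed field of characteristic $p\neq2$, and let $h\in L_{10}$ with $h^2>0$. Then $Y$ has no ample class of type $h$ if and only if one of $K_h$, $\Db(Y)$ contains a system $X$ from the following table, and the other contains one of the systems $X'$ in the same row.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l}
X & X'\\ \hline
E_8 & A_4,\quad D_4+A_3,\quad A_3+3A_2\\
E_7 & E_6,\quad A_7,\quad D_7,\quad D_5+A_4,\quad A_6+2A_2,\quad 2A_5\\
E_6 & E_6+A_4,\quad A_9+A_1\\
D_9 & D_5,\quad A_7,\quad 2D_4+4A_1\\
D_8 & E_6,\quad D_7,\quad A_8,\quad D_6+A_3,\quad 2D_5\\
D_8' & E_6,\quad A_8\\
D_7 & A_9,\quad E_6+A_3
\end{array}
\end{equation}
\end{theorem}

The cases $K_h=A_n$ give the non-degeneracy invariant, together with its Fano and Mukai refinements $\Fnd$ and $\Mnd$ from \cite{MRS25}.

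\begin{corollary}\label{cor:nd}
Let $p\neq2$. Then $\Fnd(Y)=\nd(Y)$ and $\Mnd(Y)=\min\{\nd(Y),9\}$. Moreover $\nd(Y)=10$ unless $\Db(Y)$ has one of the following components:
\[
\begin{array}{c|c|c|c|c}
\text{component} & D_7 & D_8,\ D_8' & E_7,\ D_9 & E_8\\ \hline
\nd(Y) & 9&8&7&4
\end{array}
\]
\end{corollary}

This contains \cite[Theorem~1.4]{MRS25} and, for $p\ne2$, answers the three questions of \cite[Section~5.4]{MRS25}. For a general numerical type, we obtain the size of the locus missed by the corresponding moduli space of amply polarized surfaces.

\begin{corollary}\label{cor:codim}
If $K_h$ contains neither $A_4$ nor $D_4+A_3$, then every Enriques surface with $p\neq2$ has an ample class of type $h$. Otherwise, the complex Enriques surfaces without such a class form a non-empty locus in moduli, whose codimension is given by the first column that applies:
\[
\begin{array}{c|c|c|c|c|c}
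K_h\text{ contains one of} & E_8 & D_9 & E_7,\,D_8 & E_6,\,A_7,\,D_7,\,D_5+A_4 & A_4,\,D_4+A_3\\ \hline
\text{codimension} &4&5&6&7&8
\end{array}
\]
\end{corollary}

\subsection{The nef cone in families}
Our second result replaces ``very general'' by ``Zariski general'' in \cite[Theorem~1.1]{MRS25}, and allows any base. A \emph{family} is a smooth projective morphism whose geometric fibers $Y_t$ are Enriques surfaces.

\begin{theorem}[see Section~\ref{sec:families}]\label{thm:family}
Let $\mathcal Y\to T$ be a family of Enriques surfaces over a Noetherian scheme.
\begin{enumerate}
\item If $T$ is irreducible with generic point $\eta$, then for all $t$ in a dense open subset there is an isometry $S_{Y_\eta}\cong S_{Y_t}$ which identifies the nef cones.
\item The functions $\nd(Y_t)$, $\Fnd(Y_t)$, $\Mnd(Y_t)$ are lower semicontinuous in the Zariski topology. For every $h$, the set of $t$ such that $Y_t$ has an ample class of type $h$ is open.
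\end{enumerate}
\end{theorem}

\subsection{Deciding ampleness: sections and colorings}
The reduction modulo $2$ is not new. It goes back to Barth--Peters \cite{BP83} and Nikulin \cite{Nik84}. We use it in the form given by Brandhorst and Gonz\'alez-Alonso \cite{BGA24,BGA25}, and extended to $p=2$ by Brandhorst, Martin and Schnieders \cite{BMS26}. The roots orthogonal to $h$ were used by Gritsenko and Hulek to study moduli of polarized Enriques surfaces \cite{GH16}.

These tools give Theorem~\ref{thm:family} quickly. They also reduce Theorem~\ref{thm:main} to deciding when two root systems in $V$ can be made disjoint by an isometry, and most of the paper is spent on this finite problem. For components of type $D$ we pass to \emph{sections} $t^\perp/t$, which moves the problem to the root system $E_8$. For components of type $E$ we \emph{color} the second system by its pairing with the orthogonal complement of the component.

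\section{Enriques surfaces, nodal roots and polarizations}

In this section and the next, the characteristic is arbitrary.

\subsection{Enriques surfaces and lattices}
We refer to \cite{CDL25,DK25} for the following facts. A \emph{root} is a vector of square $-2$. The lattice $L_{10}$ has a basis of roots $e_1,\dots,e_{10}$, where $e_2,\dots,e_{10}$ form a chain and $e_1$ is joined to $e_4$. Its Weyl group is the group $O^+(L_{10})$ of isometries preserving the positive cone. Hence all roots are conjugate, and the roots orthogonal to a vector of positive square are, up to isometry, generated by a subset of the $e_i$. The space $V$ has the quadratic form $q(x)=x^2/2 \bmod 2$, with polar form $b$, and $O^+(L_{10})\to O(V)$ is surjective. Let $G_0$ be the kernel.

We identify $S_Y$ with $L_{10}$. Let $W_Y$ be the group generated by the reflections in $(-2)$-curves, let $\Delta(Y)$ be the union of the $W_Y$-orbits of these curves, and let $\Db(Y)$ be its image in $V$. Each element of $\Delta(Y)$ is effective up to sign. The hyperplanes $r^\perp$, $r\in\Delta(Y)$, cut the positive cone into chambers. The ample cone is one of them, and $W_Y$ permutes them transitively.

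\begin{theorem}[{\cite[Proposition~3.10]{BGA24} for $p\ne2$, \cite{BMS26} for all $p$}]\label{thm:G0}
The group $G_0$ is contained in the subgroup of $O(S_Y)$ generated by $W_Y$ and the image of $\mathrm{Aut}(Y)$.
\end{theorem}

For $p\neq 2$, the next lemma is also in \cite{BGA25}.

\begin{lemma}\label{lem:cong}
A root whose class lies in $\Db(Y)$ belongs to $\Delta(Y)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:G0}, $\pm G_0$ preserves $\Delta(Y)$. Let $r\in \Delta(Y)$, and let $\gamma r$, with $\gamma\in O^+(L_{10})$, be a root with the same class $\bar r$. The stabilizer of $\bar r$ in $O(V)$ is $\mathbb Z/2\times \mathrm{Sp}_8(\F_2)$, and it is generated by the reflections in the vectors $x\in\bar r^\perp$ with $q(x)=1$. Write $L_{10}=U\oplus E_8$ and $r=e-f$, where $e,f$ is the standard basis of $U$. Each such $x$ lifts to $r$, to a root of $E_8$, or to a root $e+f+v$ with $v\in E_8$. The reflections in these roots preserve $\pm r$. Composing $\gamma$ with them, we get $\gamma r=\pm\gamma_0r$ with $\gamma_0\in G_0$.
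\end{proof}

\subsection{A criterion for ampleness}
A vector of a quadratic space over $\F_2$ is \emph{nonsingular} if $q=1$ on it, and \emph{singular} otherwise.

\begin{definition}
A \emph{system} in a quadratic space $W$ is a set $\Sigma$ of nonsingular vectors such that $x+y\in\Sigma$ whenever $x,y\in\Sigma$ and $b(x,y)=1$. Its \emph{components} are those of the graph which joins $x$ and $y$ when $b(x,y)=1$. Two systems are \emph{transverse}, written $\Sigma\tr\Sigma'$, if $\gamma\Sigma\cap\Sigma'=\emptyset$ for some $\gamma\in O(W)$.
\end{definition}

Transversality is symmetric and passes to subsystems. Both $K_h$ and $\Db(Y)$ are systems.

\begin{proposition}\label{prop:ample}
The surface $Y$ has an ample class of type $h$ if and only if $K_h\tr\Db(Y)$.
\end{proposition}

\begin{proof}
A vector $\gamma h$ in the positive cone is $W_Y$-conjugate to an ample class if and only if it is orthogonal to no element of $\Delta(Y)$. By Lemma~\ref{lem:cong}, this means $\gamma K_h\cap\Db(Y)=\emptyset$. Now use the surjectivity of $O^+(L_{10})\to O(V)$.
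\end{proof}

\subsection{Isotropic sequences}
An \emph{isotropic sequence} consists of effective classes $f_i$ with $f_i\cdot f_j=1-\delta_{ij}$. The maximal ones form two $O^+(L_{10})$-orbits, of lengths $10$ and $9$. Every isotropic sequence is $W_Y$-conjugate to a \emph{canonical} one, in which each member is nef or is the sum of a nef member and a chain of $(-2)$-curves \cite[Section~6.1]{DK25}. The invariants $\Fnd(Y)$ and $\Mnd(Y)$ are the largest numbers of nef members in a maximal canonical sequence of length $10$ and $9$ respectively.

\begin{proposition}\label{prop:nd}
We have $\Fnd(Y)=\nd(Y)$ and $\Mnd(Y)=\min\{\nd(Y),9\}$. For $2\leq c\leq10$, we have $\nd(Y)\geq c$ if and only if $A_{c-1}\tr\Db(Y)$.
\end{proposition}

\begin{proof}
The condition $f_i-f_j\in\Delta(Y)\cup\{0\}$ is a $W_Y$-invariant equivalence relation on a sequence. In a canonical sequence every class contains a nef member. It contains only one, since $f_i-f_j$ has degree $-1$ on $f_i$ and degree $1$ on $f_j$. So $\Fnd(Y)\geq c$ (resp.\ $\Mnd(Y)\geq c$) if and only if some maximal sequence of length $10$ (resp.\ $9$) has $c$ members with no difference in $\Delta(Y)$. Likewise $\nd=\max\{\Fnd,\Mnd\}$.

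Given $f_1,\dots,f_{10}$, put $H=\frac13\sum f_i$ and $g_i=H-f_i-f_{10}$ for $i\leq9$. This isotropic sequence is maximal, because its sum $6H-8f_{10}$ is divisible by $2$. Every maximal sequence of length $9$ arises in this way, and $g_i-g_j=f_j-f_i$. This proves the first assertion. For the second, $f_1,\dots,f_{10}$ is a basis modulo $2$, so the differences of $c$ members form a system $A_{c-1}$. We conclude as in Proposition~\ref{prop:ample}.
\end{proof}

\section{Specialization of the nef cone in families}\label{sec:families}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
(1) On $Y_\eta$ we choose the following finite amount of data.
\begin{itemize}
\item Line bundles forming a basis of $S_{Y_\eta}$, and an ample class.
\item Finitely many $(-2)$-curves which represent all classes of $(-2)$-curves in $V$.
\item For each nonsingular $x\notin\Db(Y_\eta)$, a root $r_x$ lifting $x$, an element $w_x\in W_{Y_\eta}$, and an ample class $h_x$ orthogonal to $w_xr_x$. To find these, take an integral point of $r_x^\perp$ in the positive cone which is orthogonal to no element of $\Delta(Y_\eta)$, and move it to the ample cone.
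\end{itemize}
We may replace $T$ by an integral scheme which is finite and surjective over a dense open subset. So we may assume that the line bundles extend to $\mathcal Y$, that the curves extend to smooth families of rational curves, and that the ample classes are relatively ample. Intersection numbers are constant and the lattices are unimodular, so the basis identifies each $S_{Y_t}$ with $S_{Y_\eta}$.

The chosen curves give $\Db(Y_\eta)\subseteq\Db(Y_t)$. By Lemma~\ref{lem:cong}, $\Delta(Y_\eta)\subseteq\Delta(Y_t)$, and so $w_x\in W_{Y_t}$. As $h_x$ is ample on $Y_t$, we have $w_xr_x\notin\Delta(Y_t)$. Hence $r_x\notin\Delta(Y_t)$, and $x\notin\Db(Y_t)$ by Lemma~\ref{lem:cong}. Thus $\Delta(Y_t)=\Delta(Y_\eta)$. The two ample cones are chambers of one arrangement with a point in common, so they agree.

(2) Consider the locus where $\nd\geq c$, and the locus where there is an ample class of type $h$. Both are constructible by (1) and Noetherian induction. It remains to show that they are stable under generization. For this we may take for $T$ the spectrum of a discrete valuation ring, extended so that $S_{Y_\eta}$ is spanned by line bundles on $\mathcal Y$. Again these identify the lattices of the two fibers. A class which is ample, or nef, on the special fiber has the same property on the generic fiber. So both loci are open. Proposition~\ref{prop:nd} gives the statement for $\Fnd$ and $\Mnd$.
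\end{proof}

\section{Root systems modulo $2$}

\subsection{Admissible systems}
We write $Q_{2n}^\pm$ for the two quadratic spaces of dimension $2n$ with non-degenerate $b$, where $Q_{2n}^+$ is the split one. Signs multiply in orthogonal sums, and $V=Q_{10}^+$. We write $Q_{2n+1}$ for the space of dimension $2n+1$ in which the radical of $b$ is spanned by a nonsingular vector, and $Z_k$ for the totally singular space of dimension $k$. Thus $Q_2^+$ has one nonsingular vector and $Q_2^-$ has three. By Witt's theorem, isometric subspaces of $Q_{2n}^\pm$ are conjugate; we use this throughout. Inclusions between named systems are meant up to isometry.

A system in $V$ is \emph{admissible} if each component is the reduction of the roots of an irreducible negative definite root lattice $R\subset L_{10}$. The map $R/2R\to V$ is injective, except for the two types $A_7'$ and $D_8'$. Subsystems of a component correspond to root subsystems of $R$. The system $K_h$ is admissible, and for $p\neq2$ so is $\Db(Y)$ \cite[Proposition~1.1 and Section~2]{BGA25}.

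The span of $A_n$ is the space of even subsets of $n+1$ points, with $q(x)=|x|/2$, and $A_n$ is the set of pairs. For $A_7'$ one divides by the full subset. The systems $A_2$, $A_3$, $D_4$ have the form $P^*+T$, where $P\cong Q_2^-$, $P^*=P\setminus\{0\}$, and the radical $T$ is $Z_0$, $Z_1$, $Z_2$ respectively. All other components except $A_1$ contain $A_4$. Reducing Gram matrices gives their spans $M$, and the systems of all nonsingular vectors of $M^\perp$:
\begin{equation}\label{spans}
\begin{array}{c|c|c}
&M&M^\perp\\ \hline
A_4&Q_4^-&E_6\\
A_5&Q_5&A_5+A_1\\
D_5&Q_4^-\oplus Z_1&D_5\\
A_6,\,A_7'&Q_6^+&2A_2\\
D_6&Q_5\oplus Z_1&A_3+2A_1\\
E_6&Q_6^-&A_4
\end{array}
\qquad
\begin{array}{c|c|c}
&M&M^\perp\\ \hline
A_7,\,D_7,\,D_8'&Q_6^+\oplus Z_1&2A_1\\
E_7&Q_7&A_2+A_1\\
D_8&Q_6^+\oplus Z_2&\emptyset\\
A_8,\,E_8&Q_8^+&A_1\\
D_9&Q_8^+\oplus Z_1&\emptyset\\
A_9&Q_9&A_1
\end{array}
\end{equation}
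Counting shows that $A_4$, $A_5$, $A_7'$, $D_5$, $D_6$, $D_8'$ and the $E_n$ consist of all nonsingular vectors of $M$ outside the radical.

For a subspace $M$, let $[M]$ be the system of all nonsingular vectors in $M\cup M^\perp$. If $M$ is spanned by some components of $\Sigma$, then $\Sigma\subseteq[M]$. In $V$ we have
\begin{gather*}
[Q_2^+]=E_8+A_1,\qquad [Q_3]=E_7+A_2+A_1,\qquad [Q_2^+\oplus Z_1]=D_8'+2A_1,\\
[Q_4^-]=E_6+A_4,\qquad [Q_3\oplus Z_1]=D_6+A_3+2A_1,
\end{gather*}
and we name six more systems:
\begin{align*}
\sB_1&=[Q_4^+]=A_7'+2A_2, & \sB_2&=[Q_5]=2A_5+A_1,\\
\sB_3&=[Q_4^-\oplus Z_1]=2D_5, & \sB_4&=[Q_4^+\oplus Z_1]=4A_3,\\
\sB_5&=[Q_3\oplus Z_2]=2D_4+4A_1, & \sB_6&=[Q_1\oplus Z_4]=16A_1.
\end{align*}

\begin{lemma}\label{lem:cover}
Let $\Sigma$ be admissible.
\begin{enumerate}
\item If all its components are among $A_1,\dots,A_6,A_7',D_4,D_5$, then $\Sigma$ lies in some $\sB_i$.
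\item If $\Sigma$ contains none of $A_4$, $D_4+A_3$, $A_3+3A_2$, then it lies in $\sB_5$, $\sB_6$, $3A_3+2A_1$ or $4A_2+A_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A component $A_6$, $A_7'$, $A_5$ or $D_5$ places $\Sigma$ in $\sB_1$, $\sB_2$ or $\sB_3$. If $A_4$ is a component in (1), the rest of $\Sigma$ is a proper subsystem of $E_6$. It lies in $3A_2$, $A_5+A_1$ or $D_5$, and we reach the same three systems.

Now suppose that $\Sigma$ contains no $A_4$. Let $P_i^*+T_i$, for $i\le m$, be its components other than $A_1$. Put $T=\sum T_i$, and let $R$ be spanned by $T$ and the components $A_1$. Then $b$ vanishes on $R$, and $R$ lies in $(\bigoplus P_i)^\perp$, which has dimension $10-2m$ and sign $(-1)^m$. So $m\leq4$, and there are two cases.

In the first case, $R$ lies in a subspace $R'\cong Q_1\oplus Z_{4-m}$ of $(\bigoplus P_i)^\perp$. If $m=0$, then $\Sigma\subseteq\sB_6$. If $m=1,2$, choose $R''\cong Q_1\oplus Z_2$ between $T$ and $R'$; then $\Sigma\subseteq[P_1\oplus R'']=\sB_5$. If $m=3$, then $\Sigma\subseteq 3A_3+2A_1\subset\sB_4$. If $m=4$, then $\Sigma\subseteq4A_2+A_1\subset\sB_1$.

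In the second case, $R=T\cong Z_{5-m}$ and $m\in\{2,4\}$. If $m=4$, then $A_3+3A_2\subseteq\Sigma\subseteq\sB_4$. If $m=2$, we may assume $\dim T_1=2$, and $\Sigma$ contains $D_4+A_3$. Choose $y\in(P_1\oplus P_2)^\perp$ orthogonal to $T_2$ but not to $T_1$. Then $\Sigma\subseteq[P_1+T_1+\langle y\rangle]=\sB_3$.
\end{proof}

\subsection{Sections}
Let $t\neq0$ be a singular vector of $W=Q_{2n}^+$, and put $W_t=t^\perp/\langle t\rangle\cong Q_{2n-2}^+$. The \emph{section} of a system $\Sigma$ at $t$ is the image of $\Sigma\cap t^\perp$ in $W_t$. For a system $S\subset W_t$, let $\widehat S$ be its preimage in $t^\perp$. For instance, the preimage of $A_{n-1}$ is $D_n$, where $D_2=2A_1$ and $D_3=A_3$, and the preimage of $A_7'$ is $D_8'$. The preimage of $[M]$ is $[M\oplus Z_1]$.

\begin{lemma}\label{lem:sections}
\begin{enumerate}
\item We have $\widehat S\tr\Sigma$ if and only if $S$ is transverse to some section of $\Sigma$.
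\item If $M'\subseteq W_t$ is isometric to $M\subseteq W$, or to a hyperplane of $M$, then $[M']$ is a section of $[M]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $O(W)$ is transitive on nonzero singular vectors, and the stabilizer of $t$ maps onto $O(W_t)$. This gives (1). For (2), write $W=W_t\oplus\langle t,t'\rangle$. We may take $M=M'$, or $M=M'+\langle t'+w+\epsilon t\rangle$ for suitable $w\in W_t$ and $\epsilon\in\F_2$. Then $M\cap t^\perp$ maps onto $M'$, and $M^\perp\cap t^\perp$ maps onto $M'^\perp$.
\end{proof}

The systems in $Q_8^+=E_8/2E_8$ are the root subsystems of $E_8$, and $W(E_8)$ maps onto $O(Q_8^+)$. In this space $[Q_2^+]=A_7'+A_1$, $[Q_4^-]=2A_4$, $[Q_4^+]=4A_2$, $[Q_1\oplus Z_3]=8A_1$, and we put
\[
\Lambda=[Q_3]=A_5+A_2+A_1,\qquad \Theta=[Q_3\oplus Z_1]=[Q_2^+\oplus Z_1]=2A_3+2A_1.
\]
Thus $\widehat\Lambda=D_6+A_3+2A_1$, and $\sB_3,\sB_4,\sB_5,\sB_6$ are the preimages of $2A_4$, $4A_2$, $\Theta$, $8A_1$. Lemma~\ref{lem:sections}(2) gives the following sections:
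\begin{equation}\label{secs}
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l}
\text{section}&\text{systems in }V\\ \hline
A_7'+A_1&E_8+A_1\\
\Lambda&E_7+A_2+A_1,\quad E_6+A_4\\
2A_4&E_6+A_4\\
\Theta&D_8'+2A_1,\quad \widehat\Lambda,\quad \sB_1,\dots,\sB_5\\
4A_2&\sB_1,\quad \sB_2,\quad \sB_4\\
\emptyset&\sB_6
\end{array}
\end{equation}

\begin{remark}\label{rem:rules}
A connected system in $t^\perp$ \emph{survives}, that is, maps isomorphically to $V_t$, unless $t$ lies in the radical of its span. In particular $A_4$ and $A_5$ always survive. This leads to three rules.
\begin{enumerate}
\item[(a)] The system $A_n\cap t^\perp$ is given by a splitting of the $n+1$ points into two blocks. A block of four points contributes $A_3$ to the section, unless $t$ is their sum; then it contributes $A_2$.
\item[(b)] Let $D_n$, $n\geq5$, be the preimage of $A_{n-1}\subset V_{t_0}$. If $t=t_0$ or $b(t,t_0)=1$, the section contains $A_4$. Otherwise $D_n\cap t^\perp=D_k+D_{n-k}$. Here a $D_3$ survives. A $D_4$ survives unless $t$ lies in its radical; then it becomes $A_3$.
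\item[(c)] The system $E_6\cap t^\perp$ is $E_6$, $A_5+A_1$ or $D_5$. The last one survives unless $t$ spans its radical; then it becomes $A_4$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lem:E8}
The following hold in $Q_8^+$.
\begin{enumerate}
\item Both $A_7'+A_1$ and $\Lambda$ are transverse to $\Theta$ and to $8A_1$.
\item $A_8\tr S$ if and only if $S$ contains neither $A_3$ nor $8A_1$.
\item $A_7\tr S$ if and only if $S$ contains none of $A_4$, $D_4$, $2A_3$.
\item $A_6+A_1$ is transverse to $A_4+A_2+A_1$, but $A_6$ is not transverse to $A_4+A_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The nonsingular vectors of $Q_6^+$ form $A_7'$, so systems in $Q_6^+$ are partitions of eight points. By Lemma~\ref{lem:sections}(2), both systems have the section $123|456|78$. It is disjoint from $147|258|36$ and from $14|27|58|36$, whose preimages are $\Theta$ and $8A_1$.

For the rest we use the positive definite lattice $E_8$ in its usual coordinates. It has fundamental weights of norms $8$, $14$, $20$, whose products with roots are at most $3$, $4$, $5$, and whose orthogonal root systems are $A_7$, $A_6+A_1$, $A_4+A_3$. The orbit of the first consists of all primitive vectors $v$ of norm $8$, and the roots $\alpha$ with $3\mid v\cdot\alpha$ form $A_8$. The orbit of the second consists of all vectors of norm $14$ whose products with roots are at most $4$.

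(2) Two of any four integers are congruent modulo $3$, which excludes $A_3$. The products $k_i$ of $v$ with eight orthogonal roots satisfy $\sum k_i^2=16\not\equiv8\pmod 3$, which excludes $8A_1$. Any other $S$ lies in $7A_1$, $A_2+4A_1$ or $4A_2$. The vector $(2,1\,|\,1,0\,|\,1,0\,|\,1,0)$ has products $3,1,\dots,1$ with the positive roots of $4D_2=8A_1$, which settles $7A_1$. The vector $(1,0\,|\,1,0\,|\,2,1,0\,|\,1)$ settles $2D_2+A_2$. For $4A_2$, take the sum of the four highest roots.

(3) A lattice vector orthogonal to no root of $A_4$ or $D_4$ has product at least $4$ with one of them. A lattice vector orthogonal to no root of $2A_3$ has norm at least $5+5$. This proves necessity. If $S$ contains no $A_3$, use (2), or the first vector above when $S=8A_1$. Otherwise $S=A_3+S'$, where $S'\subset D_5$ contains no $A_3$. Then $S$ lies in $D_3+D_2+A_2$ or $D_3+2D_2$, and $(2,1,0\,|\,1,0\,|\,1,0,-1)$ works for both.

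(4) The vector $(2,1,0,-1,-2,2,0,0)$ lies in the second orbit. It has positive product with the simple roots $\epsilon_i-\epsilon_{i+1}$ ($i\leq4$), $\sigma$, $\epsilon_6+\epsilon_7-\sigma$, $\epsilon_6-\epsilon_7$ of $A_4+A_2+A_1$, where $\sigma=\frac12\sum\epsilon_i$. Finally, a lattice vector orthogonal to no root of $A_6$ has product at least $6$ with one of them, so it is not in the third orbit.
\end{proof}

\subsection{Colorings}
Given a linear map $\iota\colon N\to W$, the \emph{color} of $x\in W$ is the linear form $b(x,\iota(-))$ on $N$. If $W=\bigoplus W_i$ is an orthogonal sum and $\iota=(\iota_i)$, then the colors on $W_i$ are those of $\iota_i$, and $q\circ\iota=\sum q\circ\iota_i$.

\begin{lemma}\label{lem:colors}
\begin{enumerate}
\item If the colors of $A_4$ lie in a plane, then one of them is zero.
\item Let $\dim N=3$ and $W=Q_2^-$ (resp.\ $Q_4^-$). No nonsingular vector has color zero if and only if $\iota(N)\cong Q_2^-$ (resp.\ $Q_2^-\oplus Z_1$). In this case $q\circ\iota$ vanishes at exactly one nonzero vector $n$, which can be prescribed. We say that $\iota$ has \emph{vertex} $n$.
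\item If $\iota\colon N\to Q_4^-$ has vertex $n$, then the nonsingular vectors take all seven nonzero colors. The nonzero singular vectors take exactly the colors $d$ with $d=0$ or $d(n)=1$.
\item Let $\dim N=3$ and let $W=Q_6^+$ be the span of $A_6$. If no element of $A_6$ has color zero, then $\iota(N)\cong Z_3$, and $A_6$ takes all seven nonzero colors.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) hold because totally singular subspaces of $Q_2^-$ and $Q_4^-$ have dimension at most $0$ and $1$. In (3), each color $d$ is taken by two vectors $w$ and $w+\iota(n)$. If $d(n)=1$, exactly one of them is singular. If $d(n)=0$, they lie in $\iota(n)^\perp=\iota(N)$, so both are nonsingular unless $d=0$. In (4), the seven coordinates of $\iota$ are distinct linear forms with sum zero. So they are the seven nonzero forms, and $\iota(x)$ has four elements for each $x\neq0$.
\end{proof}

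Let $z$ be a nonsingular vector orthogonal to a summand $Q_4^-$ on which $\iota$ has vertex $n$. The system $A_5\subset Q_4^-\oplus\langle z\rangle$ consists of $A_4$ and the vectors $z+s$, with $s\ne0$ singular in $Q_4^-$. Writing $d$ for the color of $z$, we deduce from (3):
\begin{equation}\label{A5}
\text{no element of $A_5$ has color zero}\iff d\neq0\ \text{ and }\ d(n)=0.
\end{equation}

\section{Ample polarizations of arbitrary numerical type}

\subsection{Main result}
By Proposition~\ref{prop:ample}, Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:comb}
Let $\Sigma$ be admissible and $h^2>0$. Then $K_h\tr\Sigma$ if and only if $(K_h,\Sigma)$ contains no pair $(X,X')$ of \eqref{table}, in either order.
\end{theorem}

\begin{proof}
No pair of \eqref{table} is transverse, by Propositions~\ref{prop:E8}, \ref{prop:E7}, \ref{prop:D} and~\ref{prop:small}(3) below. Conversely, assume that no such pair occurs.

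Suppose that one of the two systems has a component $E_8$, $E_7$, $D_9$, $D_8$, $D_8'$ or $D_7$. By \eqref{spans}, it lies in $E_8+A_1$, $E_7+A_2+A_1$, $D_9$, $D_8$, $D_8'+2A_1$ or $D_7+2A_1$ respectively. Then Proposition~\ref{prop:E8}, \ref{prop:E7} or \ref{prop:D} applies to the other system. For the last two components we use $D_7\subset D_8'$ and the pairs $(D_8,D_7)$ and $(E_7,D_7)$.

Suppose that there is no such component. Put $\sA=A_9+A_1$ and $\sE=E_6+A_4$. By \eqref{spans} and Lemma~\ref{lem:cover}, each of the two systems is of one of three kinds:
\begin{enumerate}
\item[(i)] it lies in $\widehat\Lambda$ or in some $\sB_i$;
\item[(ii)] it has a component $A_7$, $A_8$ or $A_9$, and lies in $\sA$;
\item[(iii)] it has a component $E_6$, and lies in $\sE$.
\end{enumerate}
Moreover $K_h$ lies in $\sA$, $\sE$ or $\widehat\Lambda$. Indeed, if its diagram omits $e_1$, $e_3$ or $e_4$, it lies in $A_9$, $A_8+A_1$ or $A_6+A_2+A_1$, hence in $\sA$. If it omits $e_5$, $e_6$ or $e_7$, it lies in $A_5+A_4$, $D_5+A_4$ or $E_6+A_3$, hence in $\sE$. Otherwise it has a component $D_6$.

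So Proposition~\ref{prop:small}(1) applies if either system is of kind (i). If not, Proposition~\ref{prop:small}(2) applies, thanks to the row $E_6$ of \eqref{table}.
\end{proof}

\subsection{Components $E_8$ and $E_7$}

\begin{proposition}\label{prop:E8}
No system in the row $E_8$ of \eqref{table} is transverse to $E_8$. An admissible system containing none of them is transverse to $E_8+A_1$.
\end{proposition}

\begin{proof}
Color $V$ by $N=E_8^\perp\cong Q_2^+$. The nonsingular vectors of color zero form $E_8$, so Lemma~\ref{lem:colors}(1) excludes $A_4$. Suppose that $D_4+A_3$ or $A_3+3A_2$, with components $P_i^*+T_i$, has no element of color zero. Each $P_i^*$ takes all three nonzero colors, so $T=\sum T_i$ has color zero. Thus $N$ lies in $T^\perp=\bigoplus P_i\oplus T$ and projects bijectively to each $P_i$. The number of the $P_i$ is even, so $q$ vanishes on $N$, a contradiction.

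For the converse we use Lemma~\ref{lem:cover}(2). The systems $\sB_5$ and $\sB_6$ are handled by \eqref{secs} and Lemmas~\ref{lem:sections} and~\ref{lem:E8}(1). For $4A_2+A_1\subset(Q_2^-)^4\oplus Q_2^+$, map $N$ bijectively to the first four summands and isometrically to the last. The system $3A_3+2A_1$ is the preimage of $3A_2+A_1\subset(Q_2^-)^4$, so it suffices to make the latter disjoint from $[N]$ in $Q_8^+$. Map $N$, with form $x_1x_2$, bijectively to the first three summands, and by $(x_1,x_2)\mapsto(x_1+x_2)y$ to the last, where $y\ne0$ is not the vector of $A_1$. In both cases the map is isometric and no element of the system has color zero. The nonzero vectors of $N$ have at least three nonzero components, so they are not in the system either.
\end{proof}

\begin{lemma}\label{lem:Q3}
In $Q_8^+$, the system $\Lambda$ is transverse to $4A_2$, $\Lambda$ and $A_4+A_3$. In $V$, the system $E_7+A_2+A_1$ is transverse to
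\[
A_4+3A_2,\qquad (A_5+A_1)+2A_2,\qquad (A_5+A_1)+A_4,\qquad A_7'+A_2+A_1,
\]
where $(A_5+A_1)$ is the set of nonsingular vectors of a subspace $Q_5$.
\end{lemma}

\begin{proof}
Let $N=Q_3$. Its nonsingular vectors are the generator $a$ of the radical and three vectors $n_1,n_2,n_3$ with sum zero. We construct maps $\iota$ with $q\circ\iota=q$, necessarily injective, such that $[\iota(N)]$ misses the given systems. Quadratic forms on $N$ are added by taking the symmetric difference of their supports.

First let $W=W_1\oplus(Q_2^-)^3$, with $W_1=Q_2^-$ or $Q_4^-$. Take maps with vertices $n_1,n_2,n_3,a$. Their sum is isometric, and no element of $4A_2$, resp.\ $A_4+3A_2$, has color zero. By \eqref{A5} with $z=\iota_2(n_1)$, the same holds for $(A_5+A_1)+2A_2$. Elements of these systems have at most two nonzero components, while nonzero elements of $\iota(N)$ have at least three.

Next let $W=Q_4^-\oplus W_2\oplus Q_2^+$, with $W_2=Q_2^-$ or $Q_4^-$, and write $Q_2^+=\{0,u,u',z\}$ with $z$ nonsingular. Take $\iota_1,\iota_2$ with vertices $n_1,a$, and let $\iota_3$ send $n_1,n_2,a$ to $0,z,u$. The sum is isometric. By \eqref{A5}, no element of $\Lambda$, resp.\ $(A_5+A_1)+A_4$, has color zero. If $W_2=Q_2^-$, the same holds for $A_4+A_3$ with $A_3=W_2^*+\langle u'\rangle$, because the color of $u'$ is $1$ at $a$, where the colors of $W_2$ vanish. No $\iota(n_i)$ lies in these systems, since its first two components are nonzero. Neither does $\iota(a)$, whose first component is nonsingular and whose third is nonzero.

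Finally let $W=Q_6^+\oplus Q_4^+$. Take $\iota_1$ with image $Z_3$, and $\iota_2$ isometric. Both are injective. The only element of $A_7'+2A_2$ of color zero is $\iota_2(a)$, and we can choose $A_2+A_1\subset 2A_2$ to avoid it.
\end{proof}

\begin{proposition}\label{prop:E7}
No system in the row $E_7$ of \eqref{table} is transverse to $E_7$. An admissible system containing none of them is transverse to $E_7+A_2+A_1$.
\end{proposition}

\begin{proof}
Color $V$ by $N=E_7^\perp\cong Q_3$, with radical $\langle a\rangle$. The nonsingular vectors of color zero form $E_7\cup\{a\}$. Suppose that one of the six systems, say $X'$, is disjoint from $E_7$. Each element of $X'$ is orthogonal to some $A_4\subset X'$. If $a\in X'$, the colors of this $A_4$ vanish at $a$, contrary to Lemma~\ref{lem:colors}(1). So no element of $X'$ has color zero. This excludes $E_6$, since $Q_6^-$ contains no $Z_3$.

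Suppose that $X'$ contains $A_6$, and write $V=Q_6^+\oplus Q_4^+$. By Lemma~\ref{lem:colors}(4), $\iota_2$ is isometric. So the only nonzero vector of color zero in $Q_4^+$ is the nonsingular vector $\iota_2(a)$. This excludes $A_6+2A_2$. For $A_7$ and $D_7$, the radical of the span is generated by a singular vector $t_0\in Q_4^+$, whose color is therefore nonzero. For $A_7$, the colors are $c_i+c_j$ for eight distinct forms $c_i$, so $t_0$ has color $\sum c_i=0$. For $D_7=A_6+\langle t_0\rangle$, some $x\in A_6$ has the same color as $t_0$, so $x+t_0$ has color zero. Both are contradictions.

For $D_5+A_4$ and $2A_5$, write $V=Q_4^-\oplus Q_4^-\oplus Q_2^+$, using an $A_4$ in each component. The first two projections have vertices $n,n'$. For $D_5=A_4+\langle t_0\rangle$, the vector $t_0\in Q_2^+$ has color zero by Lemma~\ref{lem:colors}(3). Then $q\circ\iota_3=0$, and $q|_N$ is supported in $\{n,n'\}$. For $2A_5$, both radicals are spanned by the nonsingular vector $z\in Q_2^+$. Its color $d$ is nonzero and vanishes at $n$ and $n'$ by \eqref{A5}. It also vanishes on $\iota_3^{-1}(z)$, the support of $q\circ\iota_3$. So $q|_N$ is supported in $\ker d$. Both conclusions are false, because $N$ has four nonsingular vectors.

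Conversely, let $\Sigma$ contain none of the six systems. By \eqref{spans} and Lemma~\ref{lem:cover}, it lies in $\widehat\Lambda$ or in some $\sB_i$. The system $E_7+A_2+A_1$ has the section $\Lambda$. So by Lemmas~\ref{lem:E8}(1) and~\ref{lem:Q3} it is transverse to $\widehat\Lambda$, $\sB_4$, $\sB_5$, $\sB_6$ and the preimage of $A_4+A_3$. In the three remaining cases, $\Sigma$ lies in one of these systems or in one from Lemma~\ref{lem:Q3}, as follows.
\begin{itemize}
\item Let $\Sigma\subset\sB_1$. Either $\Sigma\subseteq A_7'+A_2+A_1$, or $\Sigma\cap A_7'$ refines a partition of shape $(6,2)$, $(5,3)$ or $(4,4)$. Then $\Sigma$ lies in $(A_5+A_1)+2A_2$, $A_4+3A_2$ or $\sB_4$.
\item Let $\Sigma\subset\sB_2$. Its intersection with one $A_5$ lies in $A_4$, $A_3+A_1$ or $2A_2$. Then $\Sigma$ lies in $(A_5+A_1)+A_4$, $\widehat\Lambda$ or $(A_5+A_1)+2A_2$.
\item Let $\Sigma\subset\sB_3$. If it maps onto $2A_4\subset Q_8^+$, then $\Sigma=2A_4\subset A_5+A_4$, because $A_4$ is maximal in $D_5$. Otherwise its image lies in $A_4+A_3$ or in $A_4+A_2+A_1\subset\Lambda$.\qedhere
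\end{itemize}
\end{proof}

\subsection{Components of type $D$}

\begin{proposition}\label{prop:D}
No pair in the last four rows of \eqref{table} is transverse. An admissible system $\Sigma$ is transverse to
\begin{enumerate}
\item $D_9$, if it contains none of $D_5$, $A_7$, $2D_4+4A_1$;
\item $D_8$, if it contains none of $E_6$, $D_7$, $A_8$, $D_6+A_3$, $2D_5$;
\item $D_8'+2A_1$, if it contains none of $E_6$, $A_8$, $D_8$;
\item $D_7+2A_1$, if it contains none of $A_9$, $E_6+A_3$, $D_8$, $E_7$.
\end{enumerate}
\end{proposition}

\begin{proof}
These four systems are the preimages of $A_8$, $A_7$, $A_7'+A_1$, $A_6+A_1$. We use Lemma~\ref{lem:sections}(1) and Remark~\ref{rem:rules} throughout, and begin with two observations.

Write $\sB_5=(P_1^*+T)\cup(P_2^*+T)\cup(z+T)$, where $T^\perp=P_1\oplus P_2\oplus Q_2^+\oplus T$ and $z\in Q_2^+$. Its section at $t$ contains $A_3$ unless $t\in x_1+x_2+u+T$, with $x_i\in P_i^*$ and $u\in Q_2^+$ singular. For such $t$ the section is $8A_1$. It is the image of $(x_1+T)\cup(x_2+T)$ if $u\neq0$, and of $(x_1+T)\cup(z+T)$ if $u=0$. Each element of $\sB_5$ is, for a suitable such $t$, the only element of $\sB_5$ above a point of the section. So every proper subsystem of $\sB_5$ has a section inside $7A_1$.

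For $\sB_3=2D_5$, take $t=x_1+x_2$ with $x_i$ in the $i$-th component. The section is $\Theta$, and its two components $A_3$ come from the systems $D_3$ orthogonal to $x_1$ and $x_2$. As $x_i$ varies, these $D_3$ cover $D_5$. So a proper subsystem of $\sB_3$ has a section inside $\Theta$ not containing $2A_3$. A subsystem containing no $D_5$ has one containing no $A_3$.

\emph{The row $D_9$.} By Lemma~\ref{lem:E8}(2), we need a section without $A_3$ and $8A_1$. Every section of $D_5$ contains $A_3$. So does every section of $A_7$, because two complementary blocks of four points have different sums. The system $\sB_5$ was treated above. Conversely, a system as in (1) lies in some $\sB_i$, and \eqref{secs} and the two observations provide the section.

\emph{The row $D_8$.} By Lemma~\ref{lem:E8}(3), we need a section without $A_4$, $D_4$, $2A_3$. Every section of $E_6$ or $A_8$ contains $A_4$. Every section of $D_7$ or $2D_5$ contains $A_4$ or $2A_3$. For $D_6+A_3$, the vector $t$ must lie in the radical of a $D_4\subset D_6$ and differ from the vector $t_0$ of rule (b). Then the component $A_3$, whose radical is $\langle t_0\rangle$, survives, and the section contains $2A_3$.

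Conversely, let $\Sigma$ be as in (2). If it has a component $D_6$, choose $t$ as just described. If it has a component $A_7$, let $t$ be the sum of four points. In both cases the section has one component $A_3$, and all others are $A_1$ or $A_2$. Otherwise $\Sigma$ lies in some $\sB_i$, and we use \eqref{secs} and the two observations again.

\emph{The row $D_8'$.} Sections of $E_6$ and $A_8$ contain $A_4$. This is not transverse to $A_7'$ in $Q_8^+$, by Lemma~\ref{lem:colors}(1) applied to the plane orthogonal to $A_7'$. Conversely, a system as in (3) lies in $D_8'+2A_1$, $\widehat\Lambda$ or some $\sB_i$. By \eqref{secs} it has a section inside $\Theta$, and Lemma~\ref{lem:E8}(1) applies.

\emph{The row $D_7$.} Every section of $A_9$ or $E_6+A_3$ contains $A_4+A_3$, $A_5$ or $D_5$. The first is not transverse to $A_6$, by Lemma~\ref{lem:E8}(4). Suppose that $A_6$ is disjoint from $A_5$ or $D_5$ in $Q_8^+$, and color by the orthogonal complement $N$ of the latter, which is $Q_3$ or $Q_2^-\oplus Z_1$. As at the start of the proof of Proposition~\ref{prop:E7}, no element of $A_6$ has color zero. By Lemma~\ref{lem:colors}(4), $N$ maps isometrically to $A_6^\perp=Q_2^+$. This is impossible, since $N$ contains $Q_2^-$.

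Conversely, a system as in (4) either satisfies (3), or lies in $A_8+A_1$ or $E_6+A_2+A_1$. In the first case use $D_7+2A_1\subset D_8'+2A_1$. The other two systems have the section $A_4+A_2+A_1$: take for $t$ the sum of four points of $A_8$, or a singular vector in the span of $E_6$. Now apply Lemma~\ref{lem:E8}(4).
\end{proof}

\subsection{The remaining systems}

\begin{proposition}\label{prop:small}
Let $\sA=A_9+A_1$ and $\sE=E_6+A_4$.
\begin{enumerate}
\item Each of $\sA$, $\sE$, $\widehat\Lambda$ is transverse to $\widehat\Lambda$ and to every $\sB_i$.
\item We have $\sA\tr\sA$, and $\sE$ is transverse to every proper subsystem of $\sA$. If $S,S'$ are proper subsystems of $A_4$, then $E_6+S\tr E_6+S'$.
\item The system $E_6$ is transverse to neither $\sE$ nor $\sA$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take an isotropic sequence $f_1,\dots,f_9,f_0$ as a basis of $V$, and write vectors as sets of digits. Then $q(x)=\binom{|x|}2$ and $b(x,y)=|x\cap y|+|x||y|$. The system $\sA$ consists of the $45$ pairs and the full set $\mathbf 1$. A pair is orthogonal to a subspace $N$ if and only if no generator of $N$ separates its two digits. The vector $\mathbf 1$ is orthogonal to $N$ if and only if all generators have even size.

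(1) For $\widehat\Lambda$, use \eqref{secs} and $\Lambda\tr\Theta$. Both $\sA$ and $\sE$ have the sections $\Lambda$ and $2A_4$; for $\sA$ take $t=1234$ and $t=12345$. By Lemmas~\ref{lem:E8}(1) and~\ref{lem:Q3}, they are transverse to $\widehat\Lambda,\sB_4,\sB_5,\sB_6$.

On $\F_{16}$, the three forms $\mathrm{Tr}_{\F_4/\F_2}(\lambda x^5)$, $\lambda\in\F_4^*$, have sum zero. Each has six zeros, so it has type $Q_4^-$. Hence $N=Q_4^-$ has an isometric map $(\iota_1,\iota_2)$ to $Q_4^-\oplus Q_4^-$ with both components bijective. This shows $2A_4\tr2A_4$ and settles $\sB_3$.

Now place $\sB_2$ in $Q_4^-\oplus Q_4^-\oplus Q_2^+$, with $Q_2^+=\{0,u,u',z\}$ as before. Add the component $\iota_3=d(-)u$, for a linear form $d$ on $N$. The map remains isometric, and $z$ has color $d$. The singular vectors of the two summands $Q_4^-$ take at most $11$ of the $16$ colors. Choosing $d$ different from these gives $\sE\tr\sB_2$.

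Next write the form of $N$ as
\[
x_1^2+x_1x_2+x_2^2+x_3x_4=x_1(x_3+x_4)+\big((x_1+x_3)(x_1+x_4)+x_2(x_1+x_2)\big).
\]
The first term comes from an injection into $Q_6^+$ whose image has complement $Z_2$. The second comes from a bijection onto $Q_4^+$. So $\sE\tr\sB_1$.

Finally, $N_1=\langle123456,456789,147,258\rangle$ has type $Q_4^+$, and $N_2=N_1\oplus\langle120\rangle$ has type $Q_5$. The generators of $N_1$ separate all digits, and $147$ is odd. The even vectors of $N_2$ are spanned by $123456$, $456789$, $2470$, $1580$, and the nonzero ones have size $4$ or $6$. So $\sA$ misses $[N_1]=\sB_1$ and $[N_2]=\sB_2$.

(2) The pairwise sums of the ten vectors
\[
1234,\ 1567,\ 2589,\ 3680,\ 4790,\ \mathbf1,\ 890,\ 147,\ 1234589,\ 1356780
\]
have size $3$, $6$ or $7$. So they are nonsingular and form a system $A_9$. The vector orthogonal to it is the sum of all ten, which has size $6$. Hence $\sA\tr\sA$.

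The subspaces $\langle1234,1567,2589,3680\rangle$ and $\langle123,456,1245780,2356890\rangle$ have type $Q_4^-$ and contain no vector of size $2$ or $10$. The complement of the first meets $\sA$ only in $\mathbf1$. The complement of the second meets $\sA$ only in the pair $80$. After permuting digits, $\sE$ therefore misses any given proper subsystem of $\sA$.

For the last claim, write the form of $N=Q_4^-$ as
\[
(x_3^2+x_3x_4+x_4^2)+\big(x_1^2+x_1x_2+x_2^2+(x_3+x_4)^2\big).
\]
The first term comes from an injection into $Q_6^-$ whose image has complement $Z_2$. The second comes from a map to $Q_4^-$ with image $Q_3$ and one-dimensional kernel. So $[N]$ meets $\sE\subset Q_6^-\oplus Q_4^-$ in two vectors. One lies in the component $A_4$ of $[N]$, and the other in the component $A_4$ of $\sE$. We may choose copies of $S$ and $S'$ in these components which avoid them.

(3) Color $V$ by $N=E_6^\perp\cong Q_4^-$. Suppose that no element of $\sE\subset Q_6^-\oplus Q_4^-$ has color zero. Then the projections of $N$ have images $Q_2^-\oplus Z_2$ in $Q_6^-$, and $Q_4^-$ or $Q_2^-\oplus Z_1$ in $Q_4^-$. So the forms $q$, $q\circ\iota_1$, $q\circ\iota_2$ have $5$, $3$ and at most $5$ nonzero zeros on $N$. Their sum vanishes, so each of the $15$ nonzero vectors is a zero of one of them. This is a contradiction.

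Suppose that no element of $A_9\subset\sA$ has color zero. Then the ten vectors $f_i$ have distinct colors. Let $c_1,\dots,c_6$ be the other linear forms on $N$. Their sum $c_7$ is the color of $\mathbf1$. For $x\in V$ we have $q(x)=\binom w2$, where $w$ is the number of $i$ with $b(x,f_i)=1$. For $0\neq x\in N$ we have $w=8-w'$, where $w'$ is the number of $j\leq6$ with $c_j(x)=1$. As $\binom{8-w'}2\equiv\lceil w'/2\rceil \pmod 2$, the map $(c_1,\dots,c_7)$ embeds $N$ isometrically in the space $Q_6^+$ of even subsets of seven points.

The complement of the image is $Q_2^-$, and its nonzero vectors have sizes $(2,2,2)$ or $(2,6,6)$. In the first case three of the $c_j$ are equal, which is impossible. In the second case two of them are zero, and one of these must be $c_7$. So $\mathbf1$ has color zero and lies in $E_6$.
\end{proof}

\subsection{Consequences, examples and remarks}

Corollary~\ref{cor:nd} follows from Proposition~\ref{prop:nd} and Theorem~\ref{thm:comb}, since each $A_n$ with $n\leq9$ is of the form $K_h$, and the only systems of \eqref{table} contained in $A_9$ are $A_4$, $A_7$, $A_8$, $A_9$.

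\begin{proof}[Proof of Corollary~\ref{cor:codim}]
The only systems in \eqref{table} without $A_4$ are $D_4+A_3$, $A_3+3A_2$ and $2D_4+4A_1$. The last two have rank at least $9$, and every $K_h$ of rank $9$ contains $A_4$; see Example~\ref{ex:weights}. This proves the first claim.

In the five other cases, inspection of \eqref{table} shows that the smallest rank $\rho$ of a system that must not occur in $\Db(Y)$ is attained by $\tau=A_4,D_5,E_6,E_7,E_8$ respectively. If $\Db(Y)$ contains a system of rank at least $\rho$, then the K3 cover has Picard number at least $10+\rho$ \cite[Section~3]{BGA25}. So the locus has codimension at least $\rho$. It contains the $(\tau,\tau)$-generic surfaces, which exist and depend on $10-\rho$ moduli \cite{BS22}.
\end{proof}

\begin{example}\label{ex:weights}
The systems $K_h$ of rank $9$ come from the nine fundamental weights of $L_{10}$ of positive square. For these, Theorem~\ref{thm:main} reads as follows: an ample class of type $h$ exists if and only if $\Db(Y)$ contains no system from the last column.
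\[
\renewcommand{\arraystretch}{1.1}
\begin{array}{c|l|l|l}
h^2&\text{model}&K_h&\text{obstructions}\\ \hline
2&\text{double plane}&E_8+A_1&\text{row $E_8$ of \eqref{table}}\\
4&\text{Cossec--Verra}&D_9&\text{row $D_9$ of \eqref{table}}\\
6&\text{Enriques sextic}&E_7+A_2&\text{row $E_7$ of \eqref{table}}\\
10&\text{Fano}&A_9&D_7,\ E_7\\
12&&E_6+A_3&D_7,\ E_7,\ E_6+A_4,\ A_9+A_1\\
18&\text{Mukai}&A_8+A_1&E_7,\ D_8,\ D_8'\\
20&&D_5+A_4&E_7,\ D_9\\
30&&A_5+A_4&E_8\\
42&&A_6+A_2+A_1&E_8
\end{array}
\]
In particular, for $p\neq2$ an ample Mukai polarization exists if and only if $\nd(Y)\geq9$.
\end{example}

\begin{example}
The invariant $\nd(Y)$ does not determine which types are ample. Kond\=o's surfaces of types VI and VII have root invariants $E_6+A_4$ and $A_9+A_1$ \cite{Kon86}. They have $\nd(Y)=10$, like an unnodal surface, but they carry no ample class of the degree $12$ type above.
\end{example}

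We do not claim that every system in \eqref{table} occurs in the root invariant of a surface. For instance, $2D_4+4A_1$ has rank $12$ and cannot occur over $\mathbb C$. Two problems are left open. Proposition~\ref{prop:ample} holds for $p=2$, but there $\Db(Y)$ need not be admissible. Also, outside the Fano case we have not measured how far a type is from being ample.

\begin{question}
Which rows must be added to \eqref{table} in characteristic $2$? When $Y$ has no ample class of type $h$, what is the least number of curves contracted by a nef class of that type?
\end{question}

\end{document}
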